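\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\uS}{\underline S}
\newcommand{\pre}[1]{{}_{#1}}
\newcommand{\fin}{(\mathrm{fin}/\uS)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}

\title{Wild ramification of $1$-motives whose torsion\\ extends to a finite logarithmic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

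\begin{document}
\maketitle

\section*{Introduction}

Let $K$ be a complete discretely valued field of characteristic $0$, with ring of integers $R$, perfect residue field $k$ of characteristic $p$ and absolute ramification index $e$. Bertapelle, Candilera and Cristante \cite{BCC} proved that the torsion of a $K$-$1$-motive $M_K$ extends to finite logarithmic groups over $R$ when its lattice and its semiabelian variety have good reduction. By work of Kato \cite{Ka} and Zhao \cite{Zh}, tame ramification is enough; see \cite{WZ} and \cite{NSZ} for other bases and for rigid analytic $1$-motives. In this paper we drop all hypotheses on the reduction and prove a converse at a single finite level. Suppose that $\pre{p^n}M_K$ extends to a finite logarithmic group, in the widest of Kato's senses. We show that the highest ramification break $b(M_K)$ of the $\ell$-adic Tate module satisfies
\[
b(M_K)\le \frac{2p}{p-2}\cdot\frac{e}{p^{n-1}(p-1)}
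\]
if $p$ is odd and $p^n\ne3$. For $p=2$ and $n\ge4$ the same holds with $12$ in place of $2p/(p-2)$ (Theorem~\ref{thm.main}). Consequently, for odd $p$, a $1$-motive of rank $r$ is tamely ramified if and only if $\pre{p^n}M_K$ extends, as soon as $p^{n-2}(p-1)(p-2)>2er$. This level has to grow with $r$. For potentially ordinary $1$-motives and odd $p$ the factor $2$ can be removed, and the resulting bound on $b(M_K)$ is optimal for every $K$ and $n$. In general we do not determine the best constant, but we show that $2p/(p-2)$ exceeds it by a factor of at most $1+1/p$.

When the whole Barsotti-Tate group extends, it becomes semistable over a tame extension, by \cite[\S7]{Ka} and \cite{BWZ}. At finite level, Conrad \cite{Co}, Liu \cite{Li} and Bondarko \cite{Bo} gave criteria for good or semistable reduction in terms of classical finite flat models over $R$. Their levels, or hypotheses, depend on the absolute ramification index of a field over which the reduction becomes good or semistable. A logarithmic model becomes classical only after adjoining a root of a uniformizer of uncontrolled order, so those criteria do not apply to it. Hoshi \cite{Ho} has a bound that is insensitive to tame base change, but it concerns morphisms of truncated Barsotti-Tate groups.

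The first two sections collect what we need on $1$-motives and logarithmic groups. In the next two we attach to a logarithmic model some lattices in a Dieudonn\'e module. We compare these lattices once by means of periods and once by means of the inertia action, and the theorem follows. The last section constructs wildly ramified tori and Jacobians whose torsion does extend.

\section{$1$-motives}

We fix a uniformizer $\pi$ of $R$ and a completed algebraic closure $C$ of $K$, with valuation $v$ such that $v(\pi)=1$. Put
\[
\delta_n=\frac{e}{p^{n-1}(p-1)}=v(\zeta_{p^n}-1).
\]
We write BT-group for Barsotti-Tate group, and $\pre NH$ for the $N$-torsion of $H$.

\subsection{The highest break}

Let $M_K=[Y_K\to G_K]$ be a $K$-$1$-motive, where $G_K$ is an extension of an abelian variety $A_K$ by a torus $T_K$. It is \emph{strict} if $A_K$ has potentially good reduction. By \cite[\S4.2]{Ra2} there is a canonical strict $1$-motive with the same torsion groups as $M_K$, so we may always assume $M_K$ strict. We call $M_K$ \emph{potentially ordinary} if the abelian part of this strict $1$-motive acquires good ordinary reduction. This is so, for instance, when $A_K=0$.

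\begin{definition}
Let $\ell\neq p$ be a prime. The \emph{rank} of $M_K$ is the rank of the Tate module $T_\ell(M_K)$. The \emph{highest break} $b(M_K)$ is the least $b\ge0$ such that the upper ramification group $\Gal(\overline K/K)^x$ acts trivially on $T_\ell(M_K)$ for all $x>b$. We say that $M_K$ is \emph{tamely ramified} if $b(M_K)=0$.
\end{definition}

Passing to the completed maximal unramified extension changes neither $b(M_K)$ nor $e$. A finite tame extension multiplies both by its ramification index.

\subsection{Devissage}

Suppose that $k$ is algebraically closed and $L/K$ is finite Galois. If a BT-group $U_K$ extends to a BT-group $U$ over $\cO_L$, Tate's theorem \cite{Ta} extends the action of $\Gal(L/K)$ to $U$. In particular this group acts on the special fibre $U_k$.

\begin{lemma}\label{lem.dev}
Let $k$ be algebraically closed and let $M_K$ have rank $r$. The number $b=b(M_K)$ does not depend on $\ell$. Suppose that $b>0$.
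\begin{enumerate}
\item One has $b\geq1/r$.
\item There are a subquotient $U_K$ of the BT-group of $M_K$ and a finite Galois extension $L/K$ with highest upper break $b$, such that $U_K$ extends to a BT-group $U$ over $\cO_L$ and the last non-trivial ramification group of $L/K$ acts non-trivially on $U_k$. If $M_K$ is potentially ordinary, $U$ can be taken \'etale or multiplicative.
\item After replacing $K$ by any sufficiently large finite tame extension, one can take $\Gal(L/K)$ to be a $p$-group.
\end{enumerate}
\end{lemma}

\begin{proof}
The Galois group acts through a finite quotient on each of the graded pieces $T_\ell(T_K)$, $T_\ell(A_K)$ and $Y_K\otimes\zz_\ell$ of $T_\ell(M_K)$. Each of these quotients is independent of $\ell$, corresponds to a field over which the group in question has good reduction, and acts faithfully on the special fibre, hence on its BT-group. This is clear for $T_K$ and $Y_K$, and is \cite[\S2]{ST} for $A_K$. Wild inertia acts semisimply on $T_\ell(M_K)\otimes\qq_\ell$, so $b$ is the highest break of one of the three quotients. Take this one for $\Gal(L/K)$, and the corresponding BT-group for $U_K$. In the ordinary case replace $U$ by its \'etale or its multiplicative part. This gives the last two assertions. The Swan conductor of the chosen piece is a positive integer and is at most $rb$, which gives the first.
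\end{proof}

\section{Finite logarithmic group objects}

Let $\uS$ be $\Spec R$ with its standard log structure. Kato \cite[\S1]{Ka} defines categories
\[
\fin_d\subset\fin_r\subset\fin_e\subset\fin_f
\]
of abelian sheaves on the logarithmic flat site of $\uS$. The finite logarithmic groups of \cite{BCC} are the objects of $\fin_r$. The largest category consists of the sheaves that are locally \emph{classical}, that is, locally given by a finite flat commutative group scheme. It is stable under Cartier duality \cite[1.5]{Ka}.

\begin{definition}
A \emph{finite logarithmic group} over $R$ is an object of $\fin_f$. A finite commutative $K$-group scheme \emph{extends} if it is the generic fibre of such an object.
\end{definition}

The spectrum of $R_m=R[\pi^{1/m}]$, with its standard log structure, is a $\mu_m$-torsor over $\uS$. So the objects that are classical over $R_m$ are the $\mu_m$-equivariant finite flat group schemes over $R_m$. If $k$ is algebraically closed, every object is of this kind for some $m$ \cite[2.6]{Ka}. In that case let $G$ be an object and $E_K\subset G_K$ a subgroup. The schematic closure of $E_K$ over $R_m$ is equivariant, because closure commutes with flat base change. It defines an object $E\subset G$, independent of all choices, which we call the \emph{closure} of $E_K$. The quotient $G/E$ is again an object. Hence all subquotients of a group that extends also extend.

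\begin{proposition}\label{prop.tame}
If $M_K$ is tamely ramified, then $\pre NM_K$ extends for every $N$. Conversely, if $\pre NM_K$ extends for one $N$ that has a prime factor $\ell\ne p$, then $M_K$ is tamely ramified.
\end{proposition}

\begin{proof}
The first assertion is the theorem of \cite[\S2]{BCC} together with Kummer \'etale descent; see \cite{Zh}. For the second we may assume $k$ algebraically closed and $N=\ell$. Let the extension be classical over $R_m$, with $m=p^jm'$ and $p\nmid m'$. It is constant over $R_m$, and the connected group $\mu_{p^j}$ acts trivially on a constant group. So $\pre\ell M_K$ is constant over $K(\pi^{1/m'})$. Wild inertia is a pro-$p$ group and acts trivially on $T_\ell(M_K)$ modulo $\ell$, so it acts trivially.
\end{proof}

The problem is therefore the case $N=p^n$.

\section{Dieudonn\'e modules}

In this section and the next one, until Theorem~\ref{thm.main}, the field $k$ is algebraically closed and $W=W(k)$.

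\subsection{The functor $P$}

By a \emph{lifting ring} we mean a $p$-adically complete ring $B$ without $p$-torsion that is a finite product of local rings. For a BT-group $X$ over $B/p$, let $D(X/B)$ be the value on $B$ of the Dieudonn\'e crystal of the dual $X^\vee$ \cite[\S3.3]{BBM}. It is a free $B$-module whose rank is the height of $X$, and its reduction modulo $p$ contains the Hodge filtration $\omega_{X^\vee}$ as a direct summand. Both are covariant and exact in $X$ and commute with base change. As in the theory of displays, we use the module
\[
P(X/B)=\text{the inverse image of $\omega_{X^\vee}$ in $D(X/B)$}.
\]
If $D(X/B)=D_1\oplus D_2$ with $D_1$ lifting $\omega_{X^\vee}$, then $P(X/B)=D_1\oplus pD_2$. So $P(X/B)$ is again free of the same rank, is exact in $X$, and commutes with all homomorphisms of lifting rings.

We pass to finite groups by resolutions, as in \cite[\S2.3]{Ki}. A finite flat commutative group $G$ of $p$-power order over $B/p$ embeds in a BT-group $X$, by Raynaud's theorem \cite[3.1.1]{BBM}. The isogeny $X\to X/G$ induces an injection on $P$, since $B$ has no $p$-torsion. Let $P(G/B)$ be its cokernel.

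Given any homomorphism from $G$ to a second BT-group $X_1$, the exact sequence
\[
0\to X_1\to(X\times X_1)/G\to X/G\to0
\]
identifies the cokernels defined by $X$ and by $X\times X_1$. This makes $P(G/B)$ independent of $X$ and functorial in $G$. It commutes with base change, and $P(\pre{p^n}X/B)=P(X/B)/p^n$. It is exact in $G$, as one sees from the isogenies $X\to X/G_1\to X/G$ for $G_1\subset G$.

\begin{lemma}\label{lem.tor}
Let $B$ be finite and free over $W[u]/(u^N)$ and let $0\le s<N$. An element of $P(G/B)$ that is killed by $u^s$ is divisible by $u^{N-s}$.
\end{lemma}

\begin{proof}
Write $P(G/B)=P'/P$ as above, with $P$ and $P'$ free. The map $P\to P'$ remains injective modulo $u^s$, because $B/u^s$ has no $p$-torsion. So if $y\in P'$ and $u^sy\in P$, then $u^sy=u^sy_1$ with $y_1\in P$. It follows that $y-y_1\in u^{N-s}P'$.
\end{proof}

\subsection{Periods}

Let $\cO_C^\flat$ be the tilt of $\cO_C$, with the valuation $v(x)=v(x^\sharp)$. For $z\in\cO_C^\flat$ with $0<v(z)\le e$ put
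\[
A_z=W(\cO_C^\flat)/([z]).
\]
An element $\sum p^i[y_i]$ lies in $([z])$ if and only if $v(y_i)\ge v(z)$ for all $i$. It lies in $(p^n,[z])$ if and only if this holds for all $i<n$. Thus $A_z$ is a local lifting ring, and $A_z/p=\cO_C/z^\sharp$.

For a BT-group $X$ over $\cO_C$ let $T(X)$ be its Tate module. For a finite flat group $X$ of $p$-power order let $T(X)=X(C)$. The next lemma is the integral period map of Faltings \cite[\S6]{Fa}, read in $A_z$.

\begin{lemma}\label{lem.period}
For $X$ of either kind there are $A_z$-linear maps
\[
T(X)\otimes A_z\xrightarrow{\ \alpha\ }P(X/A_z)\xrightarrow{\ \beta\ }T(X)\otimes A_z,
\]
functorial in $X$ and $z$ and compatible with passing from a BT-group to its $p^n$-torsion. The composite $\alpha\beta$ is multiplication by an element $\tau\in A_z$ of the form
\begin{equation}\label{eq.tau}
\tau=\mathrm{unit}\cdot\sum_{i\ge0}p^i[x_i],\qquad v(x_i)=\delta_{i+1}.
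\end{equation}
\end{lemma}

\begin{proof}
It is enough to treat BT-groups; the finite case follows by taking cokernels. We have
\[
T(X)=\Hom(\qq_p/\zz_p,X),\qquad T(X^\vee)=\Hom(X,\mu_{p^\infty}).
\]
The functor $P$ sends $\qq_p/\zz_p$ to $A_z$ and $\mu_{p^\infty}$ to $pA_z\cong A_z$. Fix a basis $\varepsilon$ of $T(\mu_{p^\infty})$. Functoriality then gives $\alpha$ and $\beta$. The homomorphism $\varepsilon\colon\qq_p/\zz_p\to\mu_{p^\infty}$ induces multiplication by $\pm\log[\varepsilon]$ on the crystals evaluated on $A_{\mathrm{cris}}$ (\cite[\S6]{Fa}, \cite[Lemma 3.5.1]{SW}). Since $A_{\mathrm{cris}}$ maps to $A_z$, we get $\beta\alpha=\tau$ with $\tau=\pm p^{-1}\log[\varepsilon]$.

Put $t_j=[\varepsilon^{1/p^j}]-1$. Then $t_0=\xi t_1$, where $\xi$ generates the kernel of $W(\cO_C^\flat)\to\cO_C$ and so is a unit times $p-[p^\flat]$. In $A_z$ the element $\xi$ is therefore $p$ times a unit. The terms $t_0^{i-1}/i$ with $i\ge2$ lie in the maximal ideal of $A_z$, so $\log[\varepsilon]$ is a unit times $t_0$. Hence $\tau$ is a unit times $t_1$.

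For $\rho>0$ the function $v_\rho(\sum p^i[y_i])=\min_i(i\rho+v(y_i))$ is a valuation on $W(\cO_C^\flat)$ \cite[\S1.4]{FF}. We have $t_1=\varphi^{-1}(\xi)\cdots\varphi^{-j}(\xi)\,t_{j+1}$ and $0\le v_\rho(t_{j+1})\le\delta_{j+1}$. Letting $j$ grow gives
\[
v_\rho(t_1)=\sum_{j\ge1}\min(\rho,e/p^j).
\]
For $e/p^{i+1}<\rho<e/p^i$ this equals $i\rho+\delta_{i+1}$, which proves \eqref{eq.tau}.

Finally, $v_\rho(t_1)$ tends to $0$ with $\rho$. So $t_1y\in([z])$ implies $y\in([z])$, and $\tau$ is not a zero divisor. As $\alpha$ and $\beta$ are square matrices, $\beta\alpha=\tau$ implies $\alpha\beta=\tau$.
\end{proof}

\begin{lemma}\label{lem.tau}
Let $h\in A_z$ satisfy $\tau h\in p^nA_z$, and let $\bar h$ be the image of $h$ in $W$.
\begin{enumerate}
\item If $v(z)>\delta_n$, then $\bar h\in pW$.
\item If $p=2$, $n\ge2$ and $v(z)>3\delta_n$, then $\bar h\in4W$.
\end{enumerate}
\end{lemma}

\begin{proof}
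In the first case $\tau\notin p^nA_z$ by \eqref{eq.tau}, so $h$ is not a unit. In the second case we may assume $v(z)\le4\delta_n$. Then $[x_i]=0$ in $A_z$ for $i\le n-3$. Write $h=\sum2^i[h_i]$ and divide by $2^{n-2}$. This gives
\[
[x_{n-2}h_0]+2[x_{n-1}h_0+x_{n-2}h_1]\in4A_z .
\]
Here $v(x_{n-2})=2\delta_n$ and $v(x_{n-1})=\delta_n$. The first coordinate gives $v(h_0)>\delta_n$, and the second then gives $v(h_1)>0$.
\end{proof}

\subsection{The logarithmic case}\label{sect.log}

Consider pairs $(B,u)$, where $B$ is a finite free $W$-algebra and $u\in B$ is nilpotent. We give $\Spec B$ and $\Spec B/p$ the log structure with chart $1\mapsto u$. A \emph{morphism} $(B,u)\to(B',u')$ is a pair $(f,z)$, where $f$ is a $W$-homomorphism and $z$ is a unit of $B'$ with $f(u)=zu'$. It defines a morphism of log schemes.

Put $B^{(m)}=B[w]/(w^m-u)$. Let $G$ be a finite logarithmic group of $p$-power order over $B/p$ that is classical over $B^{(m)}/p$. The action of $\mu_m$ makes $P(G/B^{(m)})$ a $\zz/m\zz$-graded module, with $w$ of degree $1$. Define $P(G/B)$ to be its part of degree $0$. This agrees with the earlier definition when $G$ is classical. It is exact in $G$ and commutes with base change along morphisms of the form $(f,1)$. Multiplying a homogeneous element by a suitable power of $w$, we see that
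\begin{equation}\label{eq.gen}
u\cdot P(G/B^{(m)})\subset B^{(m)}\cdot P(G/B).
\end{equation}

An arbitrary morphism $(f,z)$ induces an $f$-semilinear map $P(G/B)\to P(G'/B')$, where $G'$ is the pull-back of $G$. To define it, extend $f$ to
\[
B^{(m)}\longrightarrow B'^{(m)}[\eta]/(\eta^m-z),\qquad w\mapsto\eta w'.
\]
The target is a $\mu_m\times\mu_m$-torsor over $B'$. Invariant elements go to invariant elements, and by flat descent the invariants over the target form $P(G'/B')$. These maps are functorial in $G$. They are compatible with composition, since this can be checked after adjoining $m$-th roots of the units involved.

\section{Wild inertia on Dieudonn\'e modules}

We fix the following data until Theorem~\ref{thm.main}.
\begin{itemize}
\item A Galois extension $L/K$ whose group $\Gamma$ is a non-trivial $p$-group, with highest upper break $b$ and last non-trivial ramification group $Z$. We fix a uniformizer $\varpi$ of $L$ and put $e_L=e|\Gamma|$.
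\item A BT-group $U_K$ that extends to a BT-group $U$ over $\cO_L$, such that $Z$ acts non-trivially on $U_k$.
\item A finite logarithmic group $G$ over $R$ with generic fibre $\pre{p^n}U_K$.
\end{itemize}

Give $\cO_L$ its standard log structure. Over $\cO_L$ we have two models of the same group, and we compare them by Raynaud's device \cite[\S2.2]{Ra1}. Let $G'\subset\pre{p^n}U\times G$ be the closure of the diagonal, and let $G''$ be the quotient. The group $\Gamma$ acts on $U$ and on the pull-back of $G$, and it preserves $G'$. Choose $m$ such that these objects are classical over $\cO_L[\varpi^{1/m}]$.

For $1\le N\le e_L$ put $B_N=W[u]/(u^N)$, and identify $B_N/p$ with $\cO_L/\varpi^N$ by $u\mapsto\varpi$. Write $P_N(-)=P(-/B_N)$. There are exact sequences
\begin{equation}\label{eq.exact}
0\to P_N(G')\to P_N(U)/p^n\oplus P_N(G)\to P_N(G'')\to0,
\end{equation}
and the one for $N'\le N$ is the reduction modulo $u^{N'}$ of the one for $N$.

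Put $\Lambda=P_1(U)$. This is a $\Gamma$-stable lattice in the rational Dieudonn\'e module of $U_k$, so $Z$ acts non-trivially on it. For $x\in P_N(U)$ let $x(0)$ be its image in $\Lambda$, and let $\bar x$ be its class modulo $p^n$.

\subsection{Two families of lattices}

\begin{definition}
For $1\le s\le e_L$, respectively $0\le s<e_L$, put
\begin{align*}
\Lambda_s^+&=\{x(0): x\in P_s(U),\ (\bar x,0)\in P_s(G')\},\\
\Lambda_s^-&=\{x(0): x\in P_{s+1}(U),\ (u^s\bar x,y)\in P_{s+1}(G')\text{ for some }y\in P_{s+1}(G)\}.
\end{align*}
\end{definition}

These are $W$-lattices between $p^n\Lambda$ and $\Lambda$. Periods show that they separate once $s$ is large enough.

\begin{proposition}\label{prop.apart}
Let $1\le s<e_L$. If $s>\delta_n|\Gamma|$, then $\Lambda^+_s\subset p\Lambda_s^-$. If $p=2$, $n\ge2$ and $s>3\delta_n|\Gamma|$, then $\Lambda^+_s\subset4\Lambda_s^-$.
\end{proposition}

\begin{proof}
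Let $x\in P_s(U)$ satisfy $(\bar x,0)\in P_s(G')$. Let $\lambda$ be a linear form on $\Lambda[1/p]$ with $\lambda(\Lambda_s^-)\subset W$. We must show that $\lambda(x(0))$ lies in $pW$, respectively in $4W$.

We first lift $p^n\lambda$. Put $P=P_{s+1}(U)$, and let $Q\subset P$ be the inverse image of the first projection of $P_{s+1}(G')$. By definition $Q\cap u^sP=u^s\Lambda_s^-$. The form $\lambda'=p^n\lambda$ is integral on $\Lambda$, and the map
\[
u^sP\to B_{s+1}/p^n,\qquad u^sy\mapsto u^s\lambda'(y(0)),
\]
vanishes on $Q\cap u^sP$. The ring $B_{s+1}/p^n$ is artinian and Gorenstein, hence self-injective. So this map extends to $P/Q$. Lift the extension to a linear form $\phi\colon P\to B_{s+1}$. Its reduction modulo $u$ is congruent to $\lambda'$ modulo $p^n$. After adding $p^n$ times a linear form, we have
\[
\phi(Q)\subset p^nB_{s+1},\qquad \phi\equiv p^n\lambda \pmod u .
\]
The element $x$ lies in the image of $Q$. Hence $\phi(x)=p^nh$ with $h\in B_s$ and $h(0)=\lambda(x(0))$.

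Choose $z\in\cO_C^\flat$ with $z^\sharp=\varpi^{1/m}$, and write $A_N$ for $A_{z^{mN}}$. The map $B_N^{(m)}\to A_N$ given by $w\mapsto[z]$ lifts the natural map $\cO_L[\varpi^{1/m}]/\varpi^N\to\cO_C/\varpi^N$. So we can apply Lemma~\ref{lem.period} to $U$, $G$ and $G'$. Both projections of $T(G')$ are isomorphisms, and this has two consequences.

First, $\beta(\bar x,0)\in T(G')\otimes A_s$ has second projection zero, so it is zero. Thus
\begin{equation}\label{eq.beta}
\beta(x)\in p^nT(U)\otimes A_s .
\end{equation}
Second, let $t\in T(U)$. Its class modulo $p^n$ comes from $T(G')$, so the class of $\alpha(t)$ comes from $P(G'/A_{s+1})$. By \eqref{eq.gen}, $u\alpha(t)$ lies in the $A_{s+1}$-span of $Q$. Hence $u\phi(\alpha(t))\in p^nA_{s+1}$. Since $[z]$ is not a zero divisor in $W(\cO_C^\flat)/p^n$, we get
\begin{equation}\label{eq.alpha}
\phi(\alpha(t))\in p^nA_s .
\end{equation}

By \eqref{eq.beta} and \eqref{eq.alpha}, the element $p^n\tau h=\phi(\alpha\beta x)$ lies in $p^{2n}A_s$. Hence $\tau h\in p^nA_s$. As $v(z^{ms})=s/|\Gamma|$, Lemma~\ref{lem.tau} completes the proof.
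\end{proof}

\subsection{Divided differences}

So far we have not used that $G$ is defined over $R$. For $\gamma\in\Gamma$ write
\[
\gamma\varpi/\varpi=\sum_{i\ge0}[a_i(\gamma)]\varpi^i\quad\text{with }a_i(\gamma)\in k,\qquad\text{and put}\qquad z_\gamma=\sum_{i\ge0}[a_i(\gamma)]u^i .
\]
Since $\Gamma$ is a $p$-group, $z_\gamma\in1+uW[[u]]$. Let $i(\gamma)$ be the $\varpi$-adic order of $\gamma\varpi/\varpi-1$. Because the coefficients are Teichm\"uller representatives,
\begin{equation}\label{eq.nodes}
z_\gamma-z_{\gamma'}\in u^{i(\gamma^{-1}\gamma')}\,W[[u]]^\times\qquad(\gamma\neq\gamma').
\end{equation}

The morphism $\tilde\gamma=(u\mapsto z_\gamma u,\ z_\gamma)$ of $(B_N,u)$ lifts the action of $\gamma$ on the log scheme $\Spec B_N/p$. By \S\ref{sect.log} it acts semilinearly on the sequence \eqref{eq.exact}, and it induces $\gamma$ on $\Lambda$. The lifts $\tilde\gamma$ need not form a group.

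\begin{lemma}\label{lem.poly}
For every $y\in P_N(G)$ there are finitely many elements $y_j\in P_N(G)$, $j\ge0$, such that $\tilde\gamma y=\sum_jz_\gamma^j\,y_j$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Put $B'=B_N[z]/\prod_\gamma(z-z_\gamma)$. Let $\iota_1,\iota_2\colon(B_N,u)\to(B',u)$ be the morphisms $(u\mapsto u,\,1)$ and $(u\mapsto zu,\,z)$. Composing them with the evaluation $z\mapsto z_\gamma$ gives the identity and $\tilde\gamma$.

We claim that $\iota_1$ and $\iota_2$ induce the same morphism of log schemes $\Spec B'/p\to\uS$. Write $\pi=\varpi^{|\Gamma|}g(\varpi)$ with $g\in W[[u]]^\times$. As $\pi$ generates both $R/p$ over $k$ and the log structure, the claim amounts to the equality $z^{|\Gamma|}g(zu)=g(u)$ in $B'/p$. The restricted power series $z^{|\Gamma|}g(z\varpi)-g(\varpi)$ over $\cO_L$ vanishes at the distinct points $z=\gamma\varpi/\varpi$. So it is divisible by $\prod_\gamma(z-\gamma\varpi/\varpi)$, and reducing modulo $\varpi^N$ proves the claim.

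The two pull-backs of $G$ to $B'/p$ therefore coincide. Hence $\iota_2$ sends $y$ to an element of $P(G/B')=P_N(G)\otimes_{B_N}B'$. Write this element as $\sum_jy_j\otimes z^j$ and evaluate at $z_\gamma$.
\end{proof}

Put $\kappa=p-2$ if $p$ is odd, and $\kappa=1$ if $p=2$.

\begin{lemma}\label{lem.divided}
The number $N_0=\kappa b|\Gamma|/p$ is an integer. There are $c_\gamma\in W[[u]]$, $\gamma\in\Gamma$, such that:
\begin{enumerate}
\item $\sum_\gamma c_\gamma z_\gamma^j\in u^{N_0}W[[u]]$ for all $j\ge0$;
\item the endomorphism $\Delta=\sum_\gamma c_\gamma(0)\gamma$ of $\Lambda$ has an eigenvalue of $p$-adic valuation $\kappa/(p-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \cite[Ch.~IV]{Se}. Let $i_0=\max_{\gamma\ne1}i(\gamma)$ and $q=|Z|$. Then $Z=\{\gamma:i(\gamma)\ge i_0\}$, and $\sigma\mapsto a_\sigma:=a_{i_0}(\sigma)$ is an injective homomorphism $Z\to k$. The function $i$ is constant, and smaller than $i_0$, on each coset $\gamma Z\ne Z$. Herbrand's function gives $b|\Gamma|=\sum_\gamma\min(i(\gamma),i_0)$. Hence $b|\Gamma|=qI$, where
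\[
I=i_0+\sum_{\gamma Z\neq Z}i(\gamma)
\]
and the sum runs over the cosets. With $d=\kappa q/p$ we get $N_0=dI$.

Let $\psi$ be a non-trivial character of $Z$ that occurs in $\Lambda\otimes_WC$. Write $\psi(\sigma)=\zeta_p^{f(\sigma)}$ with $0\le f(\sigma)<p$.\begin{itemize}
\item Let $Z'$ consist of the $d$ elements $\sigma\in Z$ with $f(\sigma)<\kappa$, together with one element $\sigma_0$ with $f(\sigma_0)=\kappa$.
\item Let $\Sigma$ consist of $Z'$ and of $d$ elements from each of the other cosets of $Z$.
\end{itemize}
For $\gamma\in\Sigma$ put $\Pi_\gamma=\prod_{\gamma'\in\Sigma\setminus\{\gamma\}}(z_\gamma-z_{\gamma'})$. By \eqref{eq.nodes} it is a unit times a power of $u$. The exponent is $dI$ if $\gamma\in Z'$, and it is $dI-i_0+i(\gamma)<dI$ otherwise. For $\sigma\in Z'$ the leading coefficient of $\Pi_\sigma$ is
\[
c\cdot D_\sigma,\qquad D_\sigma=\prod_{\sigma'\in Z'\setminus\{\sigma\}}([a_\sigma]-[a_{\sigma'}]).
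\]
The unit $c$ does not depend on $\sigma$, because $z_\sigma\equiv1\pmod{u^{i_0}}$.

Put $c_\gamma=cu^{N_0}/\Pi_\gamma$ for $\gamma\in\Sigma$, and $c_\gamma=0$ otherwise. The divided difference $\sum_{\gamma\in\Sigma}z_\gamma^j/\Pi_\gamma$ is zero or a complete symmetric polynomial in the $z_\gamma$. This gives the first assertion.

We have $\Delta=\sum_{\sigma\in Z'}D_\sigma^{-1}\sigma$, and its eigenvalue on the $\psi$-eigenspace is
\[
\sum_{j=0}^\kappa(\zeta_p-1)^jS_j,\qquad S_j=\sum_{\sigma\in Z'}D_\sigma^{-1}\binom{f(\sigma)}j .
\]
A divided difference on $d+1$ points kills the polynomials of degree less than $d$. So $S_0=0$. The polynomial $\prod_{\sigma'\in\ker\psi}(X-a_{\sigma'})$ is additive of degree $q/p$, so its value at $a_\sigma$ is $f(\sigma)$ times a fixed non-zero element of $k$. For $j<\kappa$, the class of $\binom{f(\sigma)}j$ modulo $p$ is therefore a polynomial in $a_\sigma$ of degree $jq/p<d$. Hence $S_j\in pW$. Finally $S_\kappa=D_{\sigma_0}^{-1}$ is a unit. This gives the second assertion.
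\end{proof}

\begin{proposition}\label{prop.shift}
If $s\ge0$, $s'\ge1$ and $s+s'\le\min(N_0,e_L)$, then $\Delta\Lambda_s^-\subset\Lambda_{s'}^+$.
\end{proposition}

\begin{proof}
Put $N=s+s'$. The operator $\theta=\sum_\gamma c_\gamma\tilde\gamma$ preserves $P_N(G')$. By Lemmas~\ref{lem.poly} and \ref{lem.divided} it is zero on $P_N(G)$.

Let $x_0\in\Lambda_s^-$. Since $P_N(G')\to P_{s+1}(G')$ is surjective, there is an element $(u^s\bar x,y)\in P_N(G')$ with $x(0)=x_0$. Applying $\theta$ gives
\[
(u^s\bar x_1,0)\in P_N(G'),\qquad\text{where}\quad x_1=\sum_\gamma c_\gamma z_\gamma^s\,\tilde\gamma x,\quad x_1(0)=\Delta x_0 .
\]
The image of $(\bar x_1,0)$ in $P_N(G'')$ is thus killed by $u^s$. By Lemma~\ref{lem.tor}, applied to $B_N^{(m)}$, it vanishes in $P_{s'}(G'')$. By \eqref{eq.exact} the reduction of $(\bar x_1,0)$ lies in $P_{s'}(G')$. So $\Delta x_0\in\Lambda_{s'}^+$.
\end{proof}

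\subsection{The bound on the highest break}

We return to an arbitrary perfect residue field.

\begin{theorem}\label{thm.main}
Let $M_K$ be a $K$-$1$-motive such that $\pre{p^n}M_K$ extends to a finite logarithmic group over $R$.
\begin{enumerate}
\item If $p$ is odd and $p^n\neq3$, then $b(M_K)\le\dfrac{2p}{p-2}\,\delta_n$.
\item If $p$ is odd and $M_K$ is potentially ordinary, then $b(M_K)\le\dfrac{p}{p-2}\,\delta_n$.
\item If $p=2$ and $n\ge4$, then $b(M_K)\le12\,\delta_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that the inequality in question fails, and put $b=b(M_K)$. We may assume $k$ algebraically closed. We may also make a tame extension of arbitrarily large degree, which multiplies $b$, $e$ and $\delta_n$ by that degree. Take $U$ and $L$ as in Lemma~\ref{lem.dev}. The group $\pre{p^n}U_K$ is a subquotient of $\pre{p^n}M_K$, so it extends, and we are in the situation of this section. Because the tame degree is large, each of the intervals below contains an integer.

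In the first case $2\delta_n<\min(\kappa b/p,e)$. Choose an integer $s$ with
\[
\delta_n|\Gamma|<s\le\tfrac12\min(N_0,e_L).
\]
Propositions~\ref{prop.shift} and \ref{prop.apart} give $\Delta\Lambda_s^-\subset\Lambda_s^+\subset p\Lambda_s^-$. So all eigenvalues of $\Delta$ have valuation at least $1$. This contradicts Lemma~\ref{lem.divided}, which provides one of valuation $(p-2)/(p-1)$.

In the third case $6\delta_n<\min(b/2,e)$. Choose $s$ with $3\delta_n|\Gamma|<s\le\frac12\min(N_0,e_L)$. The same propositions give $\Delta\Lambda_s^-\subset4\Lambda_s^-$, whereas $\Delta$ has an eigenvalue of valuation $1$.

In the second case we may assume $U$ \'etale, by Cartier duality. Over $\cO_L[\varpi^{1/m}]$ the map $G'\to\pre{p^n}U$ is finite, is an isomorphism on generic fibres and has normal target. So it is an isomorphism, and $\Lambda_s^-=\Lambda$ for all $s$. We have $\delta_n<\min(\kappa b/p,e)$. Choose $s$ with $\delta_n|\Gamma|<s<\min(N_0,e_L)$. Then $\Delta\Lambda=\Delta\Lambda_0^-\subset\Lambda_s^+\subset p\Lambda$, which is again a contradiction.
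\end{proof}

\begin{corollary}\label{cor.tame}
Let $M_K$ have rank $r\geq1$, and suppose that one of the following holds:
\begin{enumerate}
\item $p$ is odd and $p^{n-2}(p-1)(p-2)>2er$;
\item $p$ is odd, $M_K$ is potentially ordinary and $p^{n-2}(p-1)(p-2)>er$;
\item $p=2$ and $2^{n-3}>3er$.
\end{enumerate}
Then $\pre{p^n}M_K$ extends to a finite logarithmic group over $R$ if and only if $M_K$ is tamely ramified. In that case $\pre NM_K$ extends for every $N$.
\end{corollary}

\begin{proof}
If $\pre{p^n}M_K$ extends, the theorem applies and gives $b(M_K)<1/r$. So $b(M_K)=0$ by Lemma~\ref{lem.dev}. The rest is Proposition~\ref{prop.tame}.
\end{proof}

\section{Wildly ramified $1$-motives whose torsion extends}

Both constructions rest on the following observation. Let $\mathcal H$ be a separated group scheme of finite type over $R$, and let $E_K$ be a finite subgroup of its generic fibre with $E_K(C)\subset\mathcal H(\cO_C)$. Then the schematic closure of $E_K$ is finite and flat. Indeed it is quasi-finite and separated, and it is the image of the normalization of $\Spec R$ in $E_K$.

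\subsection{Tori}

Let $K_0/K$ be totally ramified of degree $m_0$ prime to $p$, and let $L/K_0$ be totally ramified of degree $p$, not necessarily Galois. The kernel $T_K$ of the norm $\Res_{L/K}\Gm\to\Res_{K_0/K}\Gm$ is a torus of dimension $(p-1)m_0$. We regard it as a $1$-motive. Its highest break $b$ is positive.

\begin{proposition}\label{prop.tori}
If $p$ is odd, $\pre{p^n}T_K$ extends if and only if $b\le p\delta_n/(p-2)$. If $p=2$, it extends whenever $b\le4\delta_n$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm.main} we only have to construct the extension. Let $m=pm_0$, let $\varpi$ be a uniformizer of $L$, and put $z=\varpi\otimes\pi^{-1/m}\in L\otimes_RR_m$. Rescaling the Eisenstein polynomial of $\varpi$ shows that $\cO=R_m[z]$ is free of rank $m$ over $R_m$. It is stable under $\mu_m$. So $\Res_{\cO/R_m}\Gm$ is an equivariant model of $\Res_{L/K}\Gm$. The closure of $\pre{p^n}T_K$ in it is the required extension, provided that all points of $\pre{p^n}T_K$ lie in $\cO\otimes_{R_m}\cO_C$.

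Such a point is a function $\sigma\mapsto1+g_\sigma\in\mu_{p^n}(C)$ on the set of $K$-embeddings $\sigma\colon L\to C$. Call two embeddings equivalent if they agree on $K_0$. The product of the values over each class is $1$. We must interpolate this function at the points $z_\sigma=\sigma(\varpi)/\pi^{1/m}$ by a polynomial over $\cO_C$. The $z_\sigma$ in different classes have different residues, so it is enough to treat one class.

Over a finite tame extension, $L/K_0$ becomes cyclic, and its break, normalized with respect to $K$, is $b$. Hence, for distinct $\sigma$ and $\sigma'$ in one class,
\[
v(z_\sigma-z_{\sigma'})=b/p,\qquad v(\sigma x/\sigma'x-1)\ge b/p\quad(x\in L^\times).
\]
By Newton's interpolation formula we need all divided differences of $g$ to be integral.

Let $p$ be odd. Then $v(g_\sigma)\ge\delta_n\ge(p-2)b/p$, which settles the divided differences of order at most $p-2$. The last one is $\sum_\sigma g_\sigma/D_\sigma$, where $D_\sigma=\prod_{\sigma'\ne\sigma}(z_\sigma-z_{\sigma'})$ has valuation $(p-1)b/p$. Up to a common factor the $D_\sigma$ are the conjugates of one element of $L$, so $v(D_\sigma/D_{\sigma'}-1)\ge b/p$. Since $\prod_\sigma(1+g_\sigma)=1$, we also have $v(\sum_\sigma g_\sigma)\ge2\delta_n\ge\delta_n+b/p$. The last divided difference therefore has valuation at least $\delta_n+b/p-(p-1)b/p\ge0$.

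For $p=2$ the two values are $\zeta$ and $\zeta^{-1}$, and $v(\zeta-\zeta^{-1})\ge2\delta_n\ge b/2$.
\end{proof}

Let $b=j/m_0$ with $p\nmid jm_0$ and $0<b<pe/(p-1)$. Take $a\in K_0$ with $v(a)=-b$. The equation $y^p-y=a$ defines a cyclic extension of $K_0$ of degree $p$ with break $j$ \cite[Ch.~III, \S2]{FV}, so the corresponding torus has highest break $b$. These values of $b$ are dense. The bound in Theorem~\ref{thm.main}(2) is therefore optimal for every $K$ and $n$.

\begin{corollary}
Let $r=(p-1)m_0$ with $p\nmid m_0$. Suppose that $p$ is odd and $p^{n-2}(p-1)(p-2)\le er$, or that $p=2$ and $2^{n-3}\le er$. Then there is a wildly ramified torus of dimension $r$ over $K$ whose $p^n$-torsion extends.
\end{corollary}

\begin{proof}
Define $L$ by $\varpi^p+\pi_0\varpi+\pi_0=0$, where $\pi_0$ is a uniformizer of $K_0$. The derivative $p\varpi^{p-1}+\pi_0$ has valuation $pv(\varpi)$. This valuation also equals $(p-1)(v(\varpi)+b/p)$. Hence $b=1/r$, and Proposition~\ref{prop.tori} applies.
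\end{proof}

For these ranks, the least level allowed by Corollary~\ref{cor.tame} is thus optimal in case (2). It exceeds the optimal level by at most $1$ in case (1) and by at most $2$ in case (3).

\subsection{Jacobians}

Supersingular abelian varieties show that the factor $2$ in Theorem~\ref{thm.main}(1) is essentially needed.

\begin{proposition}\label{prop.jac}
Let $p$ be odd and $n=2\nu$ even. Let $b=j/m_0$ with $p\nmid jm_0$ satisfy
\[
0<b<\frac{2p^2}{(p-2)(p+1)}\cdot\frac{e-b}{p^{n-1}(p-1)} .
\]
Then there is an abelian variety over $K$ with highest break $b$ whose $p^n$-torsion extends.
\end{proposition}

\begin{proof}
Take $K_0$ and $a$ as above. Let $J$ be the Jacobian of the curve
\[
x^2=y^p-y-a
\]
over $K_0$, which has genus $(p-1)/2$. We show that $J$ has highest break $j$, and that $\pre{p^n}J$ has a finite flat model over every sufficiently large finite tame extension $K'$ of $K$. This is enough. Indeed, $\Res_{K_0/K}J$ then has highest break $b$, and over $K'$ it is a product of Jacobians of the same kind. Take $K'/K$ Galois. The maximal finite flat model of its $p^n$-torsion \cite[2.2.3]{Ra1} is Galois equivariant, so it descends along the Kummer \'etale covering defined by $K'$.

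\emph{Reduction.} Let $y_0^p-y_0=a$ and $L=K_0(y_0)$, so that $v(y_0)=-b/p$. Put $y=y_0+z$. Modulo the ideal $\mathfrak a\subset\cO_L$ of elements of valuation at least $e-b$, the equation becomes that of the smooth curve $x^2=z^p-z$ over $\FF_p$. So $J$ has good reduction over $L$. The group $\Gal(L/K_0)$ acts on the special fibre by the translations of $z$ by $\FF_p$, so the highest break of $J$ is $j$. The Frobenius eigenvalues of $x^2=z^p-z$ are quadratic Gauss sums up to sign. Hence the square of Frobenius on its Jacobian is $\pm p$.

\emph{Torsion points.} Let $t=z^{(p-1)/2}/x$ be the local parameter at $\infty$. The Weierstrass gaps at $\infty$ are $1,3,\dots,p-2$, so $t^{-1},t^{-3},\dots,t^{-(p-2)}$ give a basis of $H^1$ of the structure sheaf. It follows that
\[
(c_1,c_3,\dots,c_{p-2})\longmapsto \Bigl\{t^{p-2}+\sum_ic_it^{p-2-i}=0\Bigr\}-(p-2)\infty
\]
is a system of coordinates on the formal group of $J$ over $\cO_L$. Here the divisor is taken in the residue disc of $\infty$. In these coordinates $[\pm p]$ is congruent modulo $\mathfrak a$ to $(c_i)\mapsto(c_i^{p^2})$, and all $p$-power torsion points lie in the formal group. Put $v(Q)=\min_iv(c_i(Q))$. Then
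\[
p^2v(Q)\ge\min\bigl(v(pQ),\ e-b+v(Q)\bigr).
\]
By induction on $\nu$, every $Q\in\pre{p^\nu}J(C)$ satisfies
\[
v(Q)\ge \eta:=\frac{e-b}{(p^2-1)p^{n-2}} .
\]
So $Q$ is a sum of classes $Q_i-\infty$ with $v(t(Q_i))\ge \eta/(p-2)$. The hypothesis on $b$ says exactly that $\eta/(p-2)>b/(2p)$. Since $v(z)=-2v(t)$ in the residue disc of $\infty$, we get $v(y(Q_i))\le-2\eta/(p-2)$.

\emph{The N\'eron model.} If the tame extension $K'$ is large, it contains an element $\rho$ with $b/(2p)\le v(\rho)<\eta/(p-2)$. Put $X=\rho^px$ and $Y=\rho^2y$. The equation
\[
X^2=Y^p-\rho^{2p-2}Y-\rho^{2p}a,
\]
together with the usual chart at infinity, defines a model of the curve over $\cO_{K'}$. Its fibres are geometrically integral and it is smooth along $\infty$. Its smooth locus therefore maps to the identity component $\mathcal J^0$ of the N\'eron model of $J$ over $\cO_{K'}$. All the points $Q_i$ specialize to $\infty$ on this model. Hence $\pre{p^\nu}J(C)\subset\mathcal J^0(\cO_C)$, and the closure $\mathcal E$ of $\pre{p^\nu}J$ in $\mathcal J^0$ is finite and flat.

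\emph{Doubling the level.} We use \cite[Exp.~VIII]{SGA7}. The Poincar\'e biextension of $J\times J$ by $\Gm$ extends to $\mathcal J^0\times\mathcal J^0$ (loc.\ cit., 7.1). Since $\underline{\mathrm{Ext}}^1(\mathcal E,\Gm)=0$, its restriction to $\mathcal E\times\mathcal E$ corresponds to an extension of $\mathcal E$ by its Cartier dual. This extension is a finite flat group scheme. On the generic fibre, the restriction of the Poincar\'e biextension to $J\times\pre{p^\nu}J$ corresponds, up to sign, to
\[
0\to\pre{p^\nu}J\to J\xrightarrow{\ p^\nu\ }J\to0 .
\]
The pull-back of this sequence to $\pre{p^\nu}J$ has middle term $\pre{p^{2\nu}}J$. So $\pre{p^n}J$ has a finite flat model over $\cO_{K'}$.
\end{proof}

Let $n$ tend to infinity in Proposition~\ref{prop.jac}. For every $K$, the least constant that can replace $2p/(p-2)$ in Theorem~\ref{thm.main}(1) lies between
\[
\frac p{p+1}\cdot\frac{2p}{p-2}\qquad\text{and}\qquad\frac{2p}{p-2}.
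\]
For $p=2$ the least constant lies between $4$ and $12$, by Proposition~\ref{prop.tori}. We do not know its exact value in either case.

\begin{remark}
The theorem of \cite{BCC} also holds when $K$ has characteristic $p$, but there no finite level detects tame ramification. Let $L/K$ be finite Galois, and let $c\in R$ be a non-zero multiple of its discriminant. Embed $\zz/p^n\zz$ in the Witt group $W_n$ by $x\mapsto[c]x$. All points of $\Res_{L/K}(\zz/p^n\zz)$ are then integral points of $\Res_{\cO_L/R}W_n$, so this group has a finite flat model. Any lattice $Y_K$ split by $L$ has $Y_K/p^nY_K$ contained in a power of it. Hence the $p^n$-torsion of $[Y_K\to0]$ extends for all $n$, however wildly $Y_K$ is ramified.
\end{remark}

\begin{thebibliography}{SGA7}

\bibitem[BBM]{BBM} P.~Berthelot, L.~Breen, W.~Messing, \emph{Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math. 930, Springer, 1982.

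\bibitem[BCC]{BCC} A.~Bertapelle, M.~Candilera, V.~Cristante, Monodromy of logarithmic Barsotti-Tate groups attached to $1$-motives, \emph{J. reine angew. Math.} 573 (2004), 211--234.

\bibitem[BWZ]{BWZ} A.~Bertapelle, S.~Wang, H.~Zhao, Log $p$-divisible groups and semistable representations, arXiv:2302.11030.

\bibitem[Bo]{Bo} M.~V.~Bondarko, Finite flat commutative group schemes over complete discrete valuation fields: classification, structural results; application to reduction of Abelian varieties, arXiv:math/0412524.

\bibitem[Co]{Co} B.~Conrad, Finite group schemes over bases with low ramification, \emph{Compositio Math.} 119 (1999), 239--320.

\bibitem[Fa]{Fa} G.~Faltings, Integral crystalline cohomology over very ramified valuation rings, \emph{J. Amer. Math. Soc.} 12 (1999), 117--144.

\bibitem[FF]{FF} L.~Fargues, J.-M.~Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque 406, 2018.

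\bibitem[FV]{FV} I.~B.~Fesenko, S.~V.~Vostokov, \emph{Local fields and their extensions}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem[Ho]{Ho} Y.~Hoshi, Tame-blind extension of morphisms of truncated Barsotti-Tate group schemes, \emph{J. Math. Sci. Univ. Tokyo} 16 (2009), 23--54.

\bibitem[Ka]{Ka} K.~Kato, Logarithmic Dieudonn\'e theory, arXiv:2306.13943.

\bibitem[Ki]{Ki} M.~Kisin, Crystalline representations and $F$-crystals, in: \emph{Algebraic geometry and number theory}, Progr. Math. 253, Birkh\"auser, 2006, 459--496.

\bibitem[Li]{Li} T.~Liu, Potentially good reduction of Barsotti-Tate groups, arXiv:math/0604593.

\bibitem[NSZ]{NSZ} K.-H.~Nguyen-Dang, X.~Shen, H.~Zhao, Rigid analytic $1$-motives and conjugate uniformization of abeloid varieties, arXiv:2608.25424.

\bibitem[Ra1]{Ra1} M.~Raynaud, Sch\'emas en groupes de type $(p,\dots,p)$, \emph{Bull. Soc. Math. France} 102 (1974), 241--280.

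\bibitem[Ra2]{Ra2} M.~Raynaud, $1$-motifs et monodromie g\'eom\'etrique, \emph{Ast\'erisque} 223 (1994), 295--319.

\bibitem[Se]{Se} J.-P.~Serre, \emph{Local fields}, Graduate Texts in Math. 67, Springer, 1979.

\bibitem[SGA7]{SGA7} A.~Grothendieck et al., \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, Springer, 1972.

\bibitem[ST]{ST} J.-P.~Serre, J.~Tate, Good reduction of abelian varieties, \emph{Ann. of Math.} 88 (1968), 492--517.

\bibitem[SW]{SW} P.~Scholze, J.~Weinstein, Moduli of $p$-divisible groups, \emph{Cambridge J. Math.} 1 (2013), 145--237.

\bibitem[Ta]{Ta} J.~Tate, $p$-divisible groups, in: \emph{Proc. Conf. Local Fields (Driebergen, 1966)}, Springer, 1967, 158--183.

\bibitem[WZ]{WZ} M.~W\"urthen, H.~Zhao, Log $p$-divisible groups associated with log $1$-motives, \emph{Canad. J. Math.} 76 (2024), 946--983.

\bibitem[Zh]{Zh} H.~Zhao, Extending tamely ramified strict $1$-motives into k\'et log $1$-motives, \emph{Forum Math. Sigma} 9 (2021), e20.

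\end{thebibliography}

\end{document}
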